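\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ne}{\mathcal{N}_{\mathrm e}}
\newcommand{\gev}{g_{\mathrm e}}
\newcommand{\godd}{g_{\mathrm o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Boundary layer equation: a variational proof]
{A short variational proof for the Boltzmann boundary layer equation with Maxwell reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Knudsen layer of a hard sphere gas in a half-space with Maxwell reflection at the wall. He, Jiang and Wu proved that, for a uniquely determined far-field state, this problem has a unique solution, which decays exponentially in a weighted $L^\infty_{x,v}$ norm. We give a short proof of their linear and nonlinear theorems. The part of the solution that is odd in the normal velocity carries no flux of the collision invariants, and on such functions the problem is coercive. One application of the Lax--Milgram lemma on the half-line gives the solution, with the far-field state as a Lagrange multiplier. The pointwise bounds follow from a scalar integral inequality in the velocity. No damping term, finite slab or limit of approximate solutions is used.
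\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Problem setting}
A steady gas layer next to a flat wall is described by a density $F(x,v)$, with $x>0$ and $v\in\R^3$, which satisfies
\begin{equation}\label{BE}
v_3\partial_xF=Q(F,F)+\mathcal S,\qquad
\lim_{x\to\infty}F=m(v):=(2\pi)^{-3/2}e^{-|v|^2/2}.
\end{equation}
For hard spheres,
\[
Q(F_1,F_2)=\iint_{\R^3\times\mathbb S^2}|(v_*-v)\cdot\omega|\,
\big[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big]\,dv_*\,d\omega,
\]
where $v'=v+[(v_*-v)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. Put $R_0v=(v_1,v_2,-v_3)$. Maxwell's condition with accommodation coefficient $\alpha$ is
\begin{equation}\label{MBC}
F(0,v)=(1-\alpha)F(0,R_0v)+\alpha\sqrt{2\pi}\,m(v)\int_{v_{*3}<0}|v_{*3}|F(0,v_*)\,dv_*+\mathcal R(v),
\quad v_3>0.
\end{equation}

Write $F=m+\sqrt m f$ and $\Gamma(f_1,f_2)=m^{-1/2}Q(\sqrt mf_1,\sqrt mf_2)$. The linearized collision operator is
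$\cL f=-\Gamma(\sqrt m,f)-\Gamma(f,\sqrt m)=\nu f-Kf$, where $\nu$ is the collision frequency. Its null space $\cN$ is spanned by
\[
\chi_0=\sqrt m,\qquad \chi_i=v_i\sqrt m\quad(i=1,2,3),\qquad \chi_4=\tfrac12(|v|^2-3)\sqrt m .
\]
Let $(\varphi,\psi)_+=\int_{v_3>0}v_3\varphi\psi\,dv$, and let $\Pi\varphi=\sqrt{2\pi}\,(\varphi,\chi_0)_+\chi_0$ be the orthogonal projection onto $\R\chi_0$ for this product. Then \eqref{MBC} reads $\cB f(0)=\mathcal R/\sqrt m$, where
\begin{equation}\label{B}
\cB\varphi=\varphi-\big((1-\alpha)\mathbf I+\alpha\Pi\big)(\varphi\circ R_0)\qquad\text{on }\{v_3>0\}.
\end{equation}
This is the Maxwell boundary operator denoted by $L^R-\alpha L^D$ in \cite{HeJW}.

\subsection{Main results}
The condition at infinity can be met only after a state
\begin{equation}\label{q}
q^\infty=b_1^\infty\chi_1+b_2^\infty\chi_2+c^\infty\chi_4
\end{equation}
has been subtracted, and this state is one of the unknowns. We fix the weight
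\[
w(v)=(1+|v|^2)^{\beta/2}e^{\vartheta|v|^2},\qquad \beta\ge3,\quad 0\le\vartheta<\tfrac14 .
\]
Solutions are meant in the usual mild sense: for almost every $v$, the function $f(\cdot,v)$ is locally absolutely continuous on $[0,\infty)$, solves the equation almost everywhere, and satisfies the conditions at $0$ and $\infty$.

\subsubsection{Linear problem}
We look for a pair $(f,q^\infty)$, with $q^\infty$ of the form \eqref{q}, such that
\begin{equation}\label{KL}
\begin{cases}
v_3\partial_xf+\cL f=g, & (x,v)\in\R_+\times\R^3,\\
\cB\big(f(0)+q^\infty\big)=r, & v_3>0,\\
\lim_{x\to\infty}f=0.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
There is $\sigma_*\in(0,1]$, depending only on $\cL$, with the following property. Let $0<\alpha\le1$ and $0<\sigma_0\le\sigma_*$. Suppose that
\begin{equation}\label{data}
g(x,\cdot)\in\cN^\perp,\qquad (r,\chi_0)_+=0,\qquad
\|e^{\sigma_0x}\nu^{-1}wg\|_{L^\infty}+|wr|_\infty<\infty .
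\end{equation}
Then \eqref{KL} has exactly one solution $(f,q^\infty)$ with $wf\in L^\infty$. For every $0<\sigma<\sigma_0$ it satisfies
\begin{align}
|(b_1^\infty,b_2^\infty,c^\infty)|&\le C\big(\|e^{\sigma_0x}\nu^{-1}wg\|_{L^\infty}+|wr|_\infty\big),\label{est-q}\\
\|e^{\sigma x}wf\|_{L^\infty}+|wf(0)|_\infty&\le C\Big(\frac1{\sigma_0-\sigma}\|e^{\sigma_0x}\nu^{-1}wg\|_{L^\infty}+|wr|_\infty\Big),\label{est-f}
\end{align}
where $C$ depends only on $\alpha$, $\sigma_0$ and the fixed weight $w$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HeJW}, which is stated for $\alpha<1$ and $\vartheta<\frac18$. The smallness of $\sigma_0$ is not displayed in that statement, but it is assumed in its proof. A source that decays faster is covered by taking $\sigma_0=\sigma_*$.

Some bound on the rate is necessary. If $g=0$ and $e^{\sigma x}wf$ were bounded for every $\sigma$, integration from infinity would give $f(0,v)=-v_3^{-1}\int_0^\infty e^{\nu y/v_3}Kf(y,v)\,dy$ for $v_3\ne0$. Since $K$ maps bounded functions to continuous ones, $r$ would then have to be continuous.
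\end{remark}

\subsubsection{Nonlinear problem}
With $q^\infty$ again of the form \eqref{q}, consider
\begin{equation}\label{NL}
\begin{cases}
v_3\partial_xf+\cL f=\Gamma(f,f)+S, & (x,v)\in\R_+\times\R^3,\\
\cB\big(f(0)+q^\infty\big)=R, & v_3>0,\\
\lim_{x\to\infty}f=0.
\end{cases}
\end{equation}

\begin{theorem}\label{T2}
Let $0<\alpha\le1$ and $0<\sigma_0\le\sigma_*$. There are $\delta_0,C>0$, depending only on $\alpha,\sigma_0,w$, such that the following holds. If $S(x,\cdot)\in\cN^\perp$, $(R,\chi_0)_+=0$ and
\[
\delta:=\|e^{\sigma_0x}\nu^{-1}wS\|_{L^\infty}+|wR|_\infty\le\delta_0,
\]
then \eqref{NL} has exactly one solution $(f,q^\infty)$ such that, for all $0<\sigma<\sigma_0$,
\begin{equation}\label{est-NL}
|(b_1^\infty,b_2^\infty,c^\infty)|\le C\delta,\qquad
\|e^{\sigma x}wf\|_{L^\infty}+|wf(0)|_\infty\le\frac{C\delta}{\sigma_0-\sigma}.
\end{equation}
\end{theorem}

\subsection{History and motivation}
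The linear theory for hard spheres goes back to Bardos--Caflisch--Nicolaenko \cite{BCN} for incoming data. Golse--Perthame--Sulem \cite{GPS} treated specular reflection, and Coron--Golse--Sulem \cite{CGS} treated Maxwell reflection without an interior source, in a space that is $L^2$ in velocity. Ukai--Yang--Yu \cite{UYY} dealt with the null space by adding a damping term and removing it afterwards. This method was developed by Golse \cite{Go} and by Bernhoff \cite{Be}, whose abstract $L^2$ theorem allows sources and general reflection laws.

Weighted $L^\infty$ bounds were obtained by Huang--Wang \cite{HW} for $\alpha=1$ and by Huang--Jiang--Wang \cite{HuJW} for $\alpha=0$. Jiang--Luo--Wu \cite{JLW} covered all $\alpha\in[0,1]$ and general cutoff kernels, for data whose far-field state vanishes. Theorems \ref{T1} and \ref{T2} for $0<\alpha<1$ are due to He--Jiang--Wu \cite{HeJW}. Their construction takes place on a damped finite slab. It iterates on the reflection, continues in a parameter in front of $K$, removes the damping, and then lets the slab grow while controlling its end state. The underlying $L^\infty$ estimate is adapted from \cite{HuJW}.

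Variational principles based on parity are classical in neutron transport; see Vladimirov \cite{Vl}, Kaplan--Davis \cite{KD} and Egger--Schlottbom \cite{ES}. The work closest to ours in method is that of Li--Lu--Sun \cite{LLS}, who treat source-free half-space problems in $L^2$ with strictly contractive reflection. They write the wall condition as a relation between the even and odd parts, as we do. They then add damping, verify an inf-sup condition, and remove the damping by superposing special solutions. Li--Yang \cite{LY} study the related half-space problem for finite moment systems.

Our contribution is to build the conservation laws into the space for the odd part. This makes the undamped problem coercive and produces the far-field state directly. We also reduce the $L^2$--$L^\infty$ argument of Guo \cite{Guo} to an inequality for a function of $v$ alone. Letting the mass flux account for the diffuse term is an idea from \cite{CGS,HeJW}. The energy proof of uniqueness and the nonlinear contraction are the standard ones.

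\subsection{Notations}
The norms $\|\cdot\|_{L^p}$ are taken over $\R_+\times\R^3$, and $|\cdot|_\infty$ is the essential supremum in $v$ (over $v_3>0$ for boundary data). We put $\ip\varphi\psi=\int_{\R^3}\varphi\psi\,dv$ and $|\varphi|_+^2=(\varphi,\varphi)_+$. The spaces $L^2_\nu=L^2(\nu\,dv)$ and $L^2_{1/\nu}=L^2(\nu^{-1}dv)$, with norms $\|\cdot\|_\nu$ and $\|\cdot\|_{1/\nu}$, are dual under $\ip\cdot\cdot$. The notation $\varphi\in\cN^\perp$ means that $\ip\varphi{\chi_j}=0$ for $j=0,\dots,4$.

\emph{Even} and \emph{odd} always refer to $v_3$, and $\gev,\godd$ are the even and odd parts of $g$. The even part of $\cN$ is
\[
\Ne=\operatorname{span}\{\chi_0,\chi_1,\chi_2,\chi_4\},
\]
and $|p|$ is any fixed norm on it.

Besides the conservation law $\Gamma(\varphi,\varphi)\in\cN^\perp$, we use only the following classical facts about hard spheres; see \cite{Gr}, \cite[Chapter 3]{Gl}, \cite{BCN} and \cite[Lemma 3]{Guo}.
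\begin{itemize}
\item The function $\nu$ is radial and comparable to $1+|v|$. The operator $K$ has a symmetric kernel $k$ with
\begin{equation}\label{grad}
|k(v,v_*)|\le C\big(|z|+|z|^{-1}\big)e^{-(|z|^2+s^2)/8},\qquad z=v-v_*,\quad s=\frac{|v|^2-|v_*|^2}{|z|}.
\end{equation}
\item The operator $\cL$ commutes with orthogonal changes of $v$, and for some $c>0$
\begin{equation}\label{gap}
\ip{\cL\varphi}\varphi\ge c\|\varphi\|_\nu^2\qquad\text{for }\varphi\in L^2_\nu\cap\cN^\perp .
\end{equation}
\end{itemize}
In particular, $\cL$ and multiplication by $v_3$ are bounded from $L^2_\nu$ to $L^2_{1/\nu}$. By \eqref{gap}, $\cL$ is an isomorphism from $L^2_\nu\cap\cN^\perp$ onto $L^2_{1/\nu}\cap\cN^\perp$. Its inverse preserves parity and satisfies
\begin{equation}\label{inv}
\ip{\cL^{-1}\varphi}\varphi\ge c\|\cL^{-1}\varphi\|_\nu^2\ge c'\|\varphi\|_{1/\nu}^2 .
\end{equation}

\subsection{Difficulties and methodology}
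The difficulty is that $\cL$ gives no control of the component of $f$ in $\cN$. We combine the far-field state and the diffuse term into one unknown $p\in\Ne$, and consider the auxiliary system
\begin{equation}\label{aux}
\begin{cases}
v_3\partial_xf+\cL f=g, & (x,v)\in\R_+\times\R^3,\\
f(0,v)=(1-\alpha)f(0,R_0v)+r(v)-\alpha p(v), & v_3>0,\\
\ip{v_3f(0)}{\chi_0}=0 .
\end{cases}
\end{equation}
If $f=u+h$ with $u$ odd and $h$ even, the first two lines are equivalent to
\begin{equation}\label{par}
\begin{gathered}
v_3\partial_xu+\cL h=\gev,\qquad v_3\partial_xh+\cL u=\godd,\\
\alpha\big(h(0)+p\big)+(2-\alpha)u(0)=r\quad\text{on }\{v_3>0\}.
\end{gathered}
\end{equation}
For a decaying solution, the first equation forces $v_3u\in\cN^\perp$. An odd function with this property lies in $\cN^\perp$ itself, so $\cL$ is coercive on it. The first equation also expresses $h$ in terms of $u$, up to an element of $\Ne$. That element and $p$ both disappear when the second equation is tested against odd functions with the same property. What remains is a coercive problem for $u$ alone. The two missing terms are then recovered as multipliers, like the pressure in the Stokes system.

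For the pointwise bound, note that a backward characteristic on the half-line meets the wall at most once. Duhamel's formula therefore gives a closed inequality for $\sup_xe^{\sigma x}|f(x,v)|$.

\section{Existence for the auxiliary system}

\subsection{Construction in $L^2$}

\begin{lemma}\label{L2}
There is $\sigma_*\in(0,1]$, depending only on $\cL$, such that $\sigma_*|v_3|\le\nu/2$ and the following holds. Let $0<\alpha\le1$, $0<\sigma\le\sigma_*$, $g(x,\cdot)\in\cN^\perp$ and
\[
D:=\|e^{\sigma x}\nu^{-1/2}g\|_{L^2}+|r|_+<\infty .
\]
Then \eqref{aux} has a solution $(f,p)$, with $p\in\Ne$, such that
$\|e^{\sigma x}f\|_{L^2}+|p|\le CD/\sigma$. The constant $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The space.} Let
\[
W=\{\psi\in L^2_\nu:\ \psi\text{ is odd and }\ip{v_3\psi}{\chi}=0\text{ for all }\chi\in\Ne\}.
\]
Take $\psi\in W$. By parity, $v_3\psi\perp\chi_3$ and $\psi\perp\Ne$. Also $\ip\psi{\chi_3}=\ip{v_3\psi}{\chi_0}=0$. Hence
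\begin{equation}\label{key}
\psi\in\cN^\perp\quad\text{and}\quad v_3\psi\in\cN^\perp\qquad\text{for all }\psi\in W.
\end{equation}
Let $V$ be the Hilbert space of functions $\phi:\R_+\to W$ with
\[
\|\phi\|_V^2=\int_0^\infty e^{2\sigma x}\big(\|\phi\|_\nu^2+\|v_3\partial_x\phi\|_{1/\nu}^2\big)\,dx<\infty,
\]
the derivative being taken in distributions. For $\phi\in V$ we have $v_3\phi\in H^1(\R_+;L^2_{1/\nu}\cap\cN^\perp)$, so $v_3\partial_x\phi$ and $v_3\phi(0)$ belong to $\cN^\perp$. Moreover $\phi(\cdot,v)\in H^1(\R_+)$ for almost every $v$, and
\begin{equation}\label{trace}
|\phi(0)|_+^2=-2\int_0^\infty\!\!\int_{v_3>0}\phi\,v_3\partial_x\phi\,dv\,dx\le\|\phi\|_V^2 .
\end{equation}

\textbf{Step 2. The odd part.} Since $\cN$ is invariant under $R_0$, we have $\gev\in\cN^\perp$. Define
\begin{align*}
a(u,\phi)&=\int_0^\infty\!\big[\ip{\cL^{-1}(v_3\partial_xu)}{v_3\partial_x\phi}+\ip{\cL u}\phi\big]dx
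+\frac{2(2-\alpha)}\alpha\,(u(0),\phi(0))_+,\\
\ell(\phi)&=\int_0^\infty\!\big[\ip{\cL^{-1}\gev}{v_3\partial_x\phi}+\ip\godd\phi\big]dx+\frac2\alpha\,(r,\phi(0))_+ .
\end{align*}
By \eqref{trace}, the form $(u,\phi)\mapsto a(u,e^{2\sigma x}\phi)$ is bounded on $V\times V$ for $\sigma\le1$, and $|\ell(e^{2\sigma x}\phi)|\le CD\|\phi\|_V$.

In $a(u,e^{2\sigma x}u)$ the boundary term is nonnegative, and differentiating the weight adds only $2\sigma e^{2\sigma x}\ip{\cL^{-1}(v_3\partial_xu)}{v_3u}$ to the integrand. So \eqref{gap}, \eqref{inv} and \eqref{key} give
\[
a(u,e^{2\sigma x}u)\ge(c_1-C_1\sigma)\|u\|_V^2,
\]
with $c_1,C_1>0$ depending only on $\cL$. Choose $\sigma_*\in(0,1]$ with $C_1\sigma_*\le c_1/2$ and $\sigma_*|v_3|\le\nu/2$. The Lax--Milgram lemma yields $u\in V$ with $\|u\|_V\le CD$ and $a(u,e^{2\sigma x}\phi)=\ell(e^{2\sigma x}\phi)$ for all $\phi\in V$. In particular,
\begin{equation}\label{weak}
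a(u,\eta\psi)=\ell(\eta\psi)\qquad\text{for all }\eta\in C_c^\infty([0,\infty)),\ \psi\in W .
\end{equation}

\textbf{Step 3. The even part and the multipliers.} Put
\[
h_0=\cL^{-1}(\gev-v_3\partial_xu),\qquad J(x)=\int_x^\infty(\cL u-\godd)(y)\,dy,
\]
and let $\zeta$ be the even function equal to $\alpha^{-1}\big(r-(2-\alpha)u(0)\big)$ on $\{v_3>0\}$. Thus $h_0$ is even and $J$ is odd. Young's convolution inequality, the Cauchy--Schwarz inequality and \eqref{trace} give
\begin{equation}\label{J}
\Big(\int_0^\infty e^{2\sigma x}\big(\|h_0\|_\nu^2+\|J\|_{1/\nu}^2\big)dx\Big)^{1/2}
+\|J(0)\|_{1/\nu}+\|v_3\zeta\|_{1/\nu}\le\frac{CD}\sigma .
\end{equation}
In \eqref{weak} we substitute $\cL u-\godd=-\partial_xJ$ and $2(\zeta,\psi)_+=\ip{v_3\zeta}\psi$. One integration by parts turns it into
\[
\int_0^\infty\eta'(x)\,\ip{J(x)-v_3h_0(x)}\psi\,dx+\eta(0)\,\ip{J(0)-v_3\zeta}\psi=0 .
\]
Taking $\eta(0)=0$ shows that $\ip{J(x)-v_3h_0(x)}\psi$ is constant in $x$. It is square integrable, so it vanishes. Then $\ip{J(0)-v_3\zeta}\psi=0$ as well.

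As $W$ is separable, the odd functions $J(x)-v_3h_0(x)$, for almost every $x$, and $J(0)-v_3\zeta$ annihilate $W$. Within the odd part of $L^2_\nu$, the space $W$ is the common kernel of the four functionals $\ip{v_3\chi_j}{\cdot}$, $j=0,1,2,4$. Any functional vanishing on $W$ is a linear combination of these. Hence there are $n(x),p\in\Ne$ such that the even function $h:=J/v_3$ satisfies
\[
h(x)=h_0(x)+n(x)\quad\text{for almost every }x,\qquad h(0)+p=\zeta .
\]
All norms on $\Ne$ are equivalent, so
\begin{equation}\label{np}
\|n(x)\|_\nu\le C\big(\|J(x)\|_{1/\nu}+\|h_0(x)\|_\nu\big),\qquad
|p|\le C\big(\|J(0)\|_{1/\nu}+\|v_3\zeta\|_{1/\nu}\big).
\end{equation}

The three relations in \eqref{par} now hold: the first because $\cL h=\cL h_0$, the second because $v_3h=J$, and the third because $h(0)+p=\zeta$. The function $f=u+h$ is locally absolutely continuous in $x$ for almost every $v$, and
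\[
\ip{v_3f(0)}{\chi_0}=\ip{v_3u(0)}{\chi_0}+\ip{J(0)}{\chi_0}=0
\]
by Step 1 and parity. So $(f,p)$ solves \eqref{aux}. The estimate follows from \eqref{J} and \eqref{np}.
\end{proof}

\subsection{The weighted $L^\infty$ estimate}

\begin{lemma}\label{Linf}
Let $0<\alpha\le1$ and $0<\sigma\le\sigma_*$. Suppose that $v_3\partial_xf+\cL f=g$, that $f(0,v)=(1-\alpha)f(0,R_0v)+\tilde r(v)$ for $v_3>0$, and that
\[
E:=\|e^{\sigma x}f\|_{L^2}+\|e^{\sigma x}\nu^{-1}wg\|_{L^\infty}+|w\tilde r|_\infty<\infty .
\]
Then $M(v):=\sup_{x\ge0}e^{\sigma x}|f(x,v)|$ satisfies $|wM|_\infty\le CE$, where $C$ depends only on $w$.
\end{lemma}

\begin{proof}
In the notation of \eqref{grad}, $|v|^2-|v_*|^2\le\frac12(|z|^2+s^2)$ and $1+|v|^2\le2(1+|v_*|^2)(1+|z|^2)$. Since $\vartheta<\frac14$, it follows that
\begin{equation}\label{kappa}
|k(v,v_*)|\max\Big\{1,\frac{w(v)}{w(v_*)}\Big\}\le\kappa(v-v_*),\qquad
\kappa(z):=C|z|^{-1}e^{-c|z|^2}\in L^1\cap L^2(\R^3).
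\end{equation}

\textbf{Step 1. A scalar inequality.} For almost every $v$,
\[
f(x,v)=\mathbf 1_{v_3>0}\,e^{-\nu x/v_3}f(0,v)
+\int_{\{y>0,\ (x-y)v_3>0\}}\frac{e^{-\nu|x-y|/|v_3|}}{|v_3|}\,(Kf+g)(y,v)\,dy .
\]
For $v_3<0$, the growing homogeneous solution is excluded because $f(\cdot,v)\in L^2(\R_+)$. Set
\[
G_v(t)=\frac{e^{-\nu|t|/(2|v_3|)}}{|v_3|},\qquad
I(v)=\sup_{x\ge0}\int_0^\infty G_v(x-y)\,e^{\sigma y}|Kf(y,v)|\,dy .
\]
We have $\int_\R G_v\,dt=4/\nu$ and $\int_\R G_v^2\,dt=2/(\nu|v_3|)$. As $\sigma\le\nu/(2|v_3|)$, the formula for $f$ gives
\[
M(v)\le\mathbf 1_{v_3>0}|f(0,v)|+I(v)+4E/w(v).
\]
For $v_3>0$, the boundary condition gives $|f(0,v)|\le M(R_0v)+E/w(v)$. Therefore
\begin{equation}\label{M}
M(v)\le I(v)+I(R_0v)+9E/w(v).
\end{equation}
We bound $I$ in two ways:
\begin{equation}\label{I}
I(v)\le CE\,|v_3|^{-1/2},\qquad
I(v)\le\frac4{\nu(v)}\int_{\R^3}|k(v,v_*)|\,M(v_*)\,dv_* .
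\end{equation}
The first bound is the Cauchy--Schwarz inequality in $y$, together with $|Kf(y,v)|\le\|\kappa\|_{L^2_v}\|f(y)\|_{L^2_v}$. The second follows from the definition of $M$.

\textbf{Step 2. Boundedness.} By \eqref{M} and the first bound in \eqref{I}, $M\le CE(1+|v_3|^{-1/2})$. Since $\int_{\R^2}\kappa(z)\,dz_1dz_2\le Ce^{-cz_3^2}$, we have
\[
\int_{\R^3}\kappa(v-v_*)\big(1+|v_{*3}|^{-1/2}\big)dv_*
\le C\int_\R e^{-c(v_3-t)^2}\big(1+|t|^{-1/2}\big)dt\le C .
\]
The second bound in \eqref{I} and \eqref{M} now give $|M|_\infty\le CE$.

\textbf{Step 3. The weight.} Let $w_j=\min\{w,j\}$ for $j\ge1$. Then $|w_jM|_\infty$ is finite, and $w_j(v)/w_j(v_*)\le\max\{1,w(v)/w(v_*)\}$. By \eqref{kappa}, \eqref{M} and \eqref{I},
\[
w_j(v)M(v)\le\frac{8\|\kappa\|_{L^1_v}}{\nu(v)}\,|w_jM|_\infty+9E .
\]
Where $\nu\ge16\|\kappa\|_{L^1_v}$, the coefficient on the right is at most $\frac12$. The remaining velocities form a bounded set, on which $w_jM\le CE$ by Step 2. Hence $|w_jM|_\infty\le CE$ uniformly in $j$, and we let $j\to\infty$.
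\end{proof}

\section{Proof of the main results}

\subsection{Linear problem: Proof of Theorem \ref{T1}}
We use that $\nu w^{-2}$ is integrable, because $\beta\ge3$, and that each $w\chi_j$ is bounded, because $\vartheta<\frac14$.

\textbf{Uniqueness.} Let $(f,q^\infty)$ solve \eqref{KL} with $g=0$, $r=0$ and $wf\in L^\infty$. Put $\Phi=f+q^\infty$. Multiplying $v_3\partial_x\Phi+\cL\Phi=0$ by $2\Phi$ and integrating gives
\[
\ip{v_3\Phi(x)}{\Phi(x)}+2\int_0^x\ip{\cL\Phi}\Phi\,dy=|\Phi(0)|_+^2-|\Phi(0)\circ R_0|_+^2 .
\]
The right side is at most $0$, since $\cB\Phi(0)=0$ and $(1-\alpha)\mathbf I+\alpha\Pi$ does not increase $|\cdot|_+$. By dominated convergence, the first term tends to $\ip{v_3q^\infty}{q^\infty}=0$ as $x\to\infty$.

It follows from \eqref{gap} that $\Phi(x)\in\cN$ for almost every $x$. Thus $\partial_x\Phi=0$, and $f=0$ by the condition at infinity. Finally $0=\cB q^\infty=\alpha(q^\infty-\Pi q^\infty)$. So $q^\infty$ is a multiple of $\chi_0$, and \eqref{q} forces $q^\infty=0$.

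\textbf{Existence.} Let $\sigma_0/2\le\sigma<\sigma_0$. The quantity $D$ in Lemma \ref{L2} satisfies
\[
D\le C\big((\sigma_0-\sigma)^{-1/2}\|e^{\sigma_0x}\nu^{-1}wg\|_{L^\infty}+|wr|_\infty\big).
\]
Let $(f,p)$ be given by that lemma, and apply Lemma \ref{Linf} with $\tilde r=r-\alpha p$. Since $\sigma_0-\sigma\le1$, we obtain \eqref{est-f} for this $\sigma$. In particular $f\to0$ as $x\to\infty$.

Write $p=\lambda\chi_0+q^\infty$ with $q^\infty$ as in \eqref{q}, and put $\varphi=f(0)+q^\infty$. Because $q^\infty$ is even, the second line of \eqref{aux} gives
\[
\cB\varphi-r=-\alpha\lambda\chi_0-\alpha\Pi(\varphi\circ R_0)\in\R\chi_0 .
\]
On the other hand, \eqref{B}, \eqref{data} and the third line of \eqref{aux} give
\[
(\cB\varphi-r,\chi_0)_+=\ip{v_3\varphi}{\chi_0}=\ip{v_3f(0)}{\chi_0}=0 .
\]
Hence $\cB\varphi=r$, and $(f,q^\infty)$ solves \eqref{KL}.

By uniqueness, this pair does not depend on $\sigma$. The choice $\sigma=\sigma_0/2$ gives \eqref{est-q}, from the bound on $p$, and it also gives \eqref{est-f} for all smaller $\sigma$. \qed

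\subsection{Nonlinear problem: Proof of Theorem \ref{T2}}
Conservation of energy gives $w(v)\le w(v')w(v_*')$. Since also $w\ge1$,
\[
w|\Gamma(\varphi,\psi)|\le2|w\varphi|_\infty|w\psi|_\infty\iint|(v_*-v)\cdot\omega|\sqrt{m(v_*)}\,dv_*\,d\omega
\le C\nu\,|w\varphi|_\infty|w\psi|_\infty .
\]
On the Banach space $X$ with norm $\|f\|_X=\|e^{\sigma_0x/2}wf\|_{L^\infty}$, we therefore have
\[
\|e^{\sigma_0x}\nu^{-1}w\,\Gamma(f_1,f_2)\|_{L^\infty}\le C\|f_1\|_X\|f_2\|_X .
\]
For $f\in X$, let $Tf$ be the first component of the solution of \eqref{KL} with $g=\Gamma(f,f)+S$ and $r=R$. Theorem \ref{T1} gives a constant $C_2$ such that
\[
\|Tf\|_X\le C_2\big(\delta+\|f\|_X^2\big),\qquad
\|Tf_1-Tf_2\|_X\le C_2\big(\|f_1\|_X+\|f_2\|_X\big)\|f_1-f_2\|_X .
\]
Let $\rho=1/(4C_2)$ and $\delta_0\le\rho/(2C_2)$. Then $T$ maps the ball $\|f\|_X\le\rho$ into itself and is a contraction there. Its fixed point, with the corresponding $q^\infty$, solves \eqref{NL} and satisfies $\|f\|_X\le2C_2\delta$. In particular $\|f\|_X^2\le\delta$, and one more use of Theorem \ref{T1} gives \eqref{est-NL}.

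If $\delta_0$ is small enough, any solution obeying \eqref{est-NL} lies in this ball. By the uniqueness in Theorem \ref{T1}, it is a fixed point of $T$ and it determines $q^\infty$. This proves uniqueness. \qed

\section{Application to fluid limits}
Let $\hat A_{i3}=\cL^{-1}(v_iv_3\sqrt m)$ for $i=1,2$, and $\hat B_3=\cL^{-1}\big(\frac12(|v|^2-5)v_3\sqrt m\big)$. The formal expansion in \cite[Section 4]{HeJW} leads to \eqref{KL} with
\begin{equation}\label{slip}
g=0,\qquad r=(2-\alpha)\big(\xi_1\hat A_{13}+\xi_2\hat A_{23}+\tau\hat B_3\big).
\end{equation}
Here $\xi_1,\xi_2$ are the shear rates and $\tau$ is the normal temperature gradient of the leading-order flow at the wall. The coefficients of $q^\infty$ are the first-order velocity slip and temperature jump. The boundary conditions found there follow from uniqueness and symmetry.

\begin{corollary}
For $0<\alpha\le1$ there are constants $c_u,c_\theta$, depending only on $\alpha$, such that the solution of \eqref{KL} with data \eqref{slip} has $b_i^\infty=c_u\xi_i$ for $i=1,2$, and $c^\infty=c_\theta\tau$.
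\end{corollary}

\begin{proof}
Let $\varphi$ be one of $\hat A_{13},\hat A_{23},\hat B_3$. It is odd and lies in $\cN^\perp$, so $2(\varphi,\chi_0)_+=\ip\varphi{\chi_3}=0$. We have $\nu\varphi=K\varphi+\cL\varphi$, where $\varphi\in L^2$ and $w\cL\varphi$ is bounded. By \eqref{kappa}, $\varphi$ is bounded, and Step 3 of Lemma \ref{Linf} with $M=|\varphi|$ shows that $w\varphi$ is bounded. So Theorem \ref{T1} applies.

The map $(\xi,\tau)\mapsto(b^\infty,c^\infty)$ is linear. Both $\cL$ and $\cB$ commute with orthogonal changes of $(v_1,v_2)$. By uniqueness, the map therefore commutes with $(\xi,\tau)\mapsto(O\xi,\tau)$ for every $O\in O(2)$. Taking $O=-\mathbf I$ shows that $b^\infty$ depends only on $\xi$, and $c^\infty$ only on $\tau$. A $2\times2$ matrix that commutes with $O(2)$ is scalar, which gives the claim.
\end{proof}

\end{document}
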